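\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ar}{\rightsquigarrow}
\newcommand{\nar}{\not\rightsquigarrow}

\begin{document}

\title{Scaling limits of longest increasing paths with gaps of any size}
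\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basdevant and Gerin studied longest increasing paths through Poisson or Bernoulli points when consecutive points must be separated by prescribed gaps, and found the law of the length in one rectangle. We determine the joint scaling limit when both corners of the rectangle vary, in both settings, for gaps which may depend arbitrarily on the scale.

In a square of side $n$ with equal gaps $h$, the limit is the directed landscape if and only if $h=o(n^{1/4})$. For larger gaps we prove convergence to a new one-parameter family of random partial orders on $\R^3$. The extreme member of this family couples KPZ fixed points through a three-dimensional noise. We characterize it by its marginals and its independence properties.
\end{abstract}

\section{Introduction}

The Ulam-Hammersley problem concerns the largest number of points of a planar Poisson process that an increasing path can collect \cite{Ham}. In a square of side $n$ this number is close to $2n$ \cite{LS,VK}, and it has Tracy-Widom fluctuations of order $n^{1/3}$ \cite{BDJ}. Dauvergne and Vir\'ag \cite{DV} proved that, when both ends of the path vary, the rescaled lengths converge to the directed landscape of \cite{DOV}.

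Basdevant and Gerin \cite{BG} added the requirement that consecutive points be separated by a horizontal and a vertical gap. By a coupling with the model without gaps, they obtained the limit shape and the fluctuations in one rectangle. Their coupling is built from the Hammersley lines of the lower corner, and changes when this corner moves. It does not give the joint law of paths with different starting points.

In this article we find the joint limit for gaps of every size. Small gaps lead to the directed landscape. Beyond a sharp threshold the limit still exists, and looks like the landscape from any single starting point, but it is a different object. Most of the work goes into proving that it exists.

\subsubsection*{Continuous settings}

Let $\Xi$ be a Poisson process of intensity one on $\R^2$, ordered coordinatewise, and let $\bh\in[0,\infty)^2\setminus\{\mathbf 0\}$. For $\bw\le\bw'$, let $L^{\bh}(\bw,\bw')$ be the largest $k\ge0$ for which there are $\xi_1,\dots,\xi_k\in\Xi$ with
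\[
\bw\le\xi_1,\qquad \xi_i+\bh\le\xi_{i+1}\quad(1\le i<k),\qquad \xi_k+\bh\le\bw' .
\]
Set $L^{\bh}(\bw,\bw')=-\infty$ if $\bw\not\le\bw'$. The gap after the last point makes $L^{\bh}$ superadditive:
\begin{equation}\label{eq:super}
L^{\bh}(\bw,\bw')+L^{\bh}(\bw',\bw'')\le L^{\bh}(\bw,\bw'').
\end{equation}
The variable $L^{\bh}_{(x,t)}$ of \cite{BG} is $L^{\bh}(\mathbf 0,(x,t)+\bh)$. We write $L(\bw,\bw')$ for the length of the longest increasing path without gaps. Our starting point is an exact identity.

\begin{theo}\label{th:identity}
Let $(\bw_i,k_i)_i$ and $(\bw'_j,k'_j)_j$ be finite families in $\R^2\times\Z$, with $k_i<k'_j$ for all $i,j$. Then
\[
\P\Big(\forall i,j:\ L^{\bh}(\bw_i+k_i\bh,\bw'_j+k'_j\bh)<k'_j-k_i\Big)
=\P\Big(\forall i,j:\ L(\bw_i,\bw'_j)<k'_j-k_i\Big).
\]
\end{theo}

With the single pair $(\mathbf 0,0)$ and $((x,t)-k\bh,k+1)$, this is Theorem 1 of \cite{BG}.

To describe the scaling, put
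\begin{equation}\label{eq:gcont}
g(\alpha,\beta)=2\sqrt{\alpha\beta},\qquad \chi(\alpha,\beta)=(\alpha\beta)^{1/6}.
\end{equation}
Fix $\bd\in(0,\infty)^2$ and write $\gamma=g(\bd)$, $\chi=\chi(\bd)$, $\nabla g=\nabla g(\bd)$. Let $\be$ be a vector such that $g(\bd+\eps\be)=\gamma-\chi\eps^2+o(\eps^2)$. For $\bd=(1,1)$ one can take $\be=(1,-1)$. The directed landscape $\Lr$ is a random continuous function on $\R^4_\uparrow=\{(x,s;y,t):s<t\}$, which arises as follows.

\begin{theo}[Dauvergne-Vir\'ag (\cite{DV}, Th.~1.7)]\label{th:DV}
As $N\to\infty$,
\[
\frac{L(Ns\bd+N^{2/3}x\be,\ Nt\bd+N^{2/3}y\be)-\gamma N(t-s)}{\chi N^{1/3}}\longrightarrow\Lr(x,s;y,t)
\]
in law, for the uniform convergence on compact subsets of $\R^4_\uparrow$.
\end{theo}
\noindent(In \cite{DV} the transversal direction is horizontal. Replacing it by $\be$ changes the times by $O(N^{-1/3})$.)

Now let $N\to\infty$ along any sequence, and let $\bh=\bh_N$ be arbitrary. The parameter which decides the limit is
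\[
\ell_N=\frac{1+\nabla g\cdot\bh}{\chi N^{1/3}}.
\]
The lengths fluctuate on the scale $1/\ell_N$. When this scale is bounded, the fact that lengths are integers matters, and a third coordinate is needed to locate a corner. For $u=(x,t,z)\in\R^3$ put
\begin{equation}\label{eq:kP}
k(u)=\lfloor\gamma Nt+\chi N^{1/3}z\rfloor,\qquad P(u)=Nt\bd+N^{2/3}x\be+k(u)\bh .
\end{equation}
We call $x_u,t_u,z_u$ the position, time and height of $u$. Define
\[
u\ar_N v\quad\text{if and only if}\quad L^{\bh}(P(u),P(v))\ge k(v)-k(u).
\]
This relation is transitive by \eqref{eq:super}, and it encodes all the lengths $L^{\bh}$. In the same way $\Lr$ is encoded by the \emph{landscape order}, in which $u\ar v$ if and only if $t_u<t_v$ and $z_u+\Lr(x_u,t_u;x_v,t_v)\ge z_v$. Here is our main result.

\begin{theo}\label{th:main}
There are pairwise distinct laws $(\bP_\ell)_{\ell\in[0,\infty]}$ with the following property. For every $\bd$ and every sequence of gaps such that $\ell_N\to\ell$, the family
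\[
\big(\mathbf 1\{u\ar_Nv\}\ ;\ u,v\in\R^3,\ t_u<t_v\big)
\]
converges to $\bP_\ell$ in the sense of finite-dimensional distributions. The law $\bP_0$ is that of the landscape order.
\end{theo}

Since $[0,\infty]$ is compact, every sequence of gaps is covered along subsequences. For $\ell=0$ the convergence can be strengthened. Put $\Pi(x,t)=Nt(\bd+\gamma\bh)+N^{2/3}x\be$ and
\[
\Lr_N(x,s;y,t)=\ell_N\Big(L^{\bh}\big(\Pi(x,s),\Pi(y,t)\big)-\gamma N(t-s)\Big).
\]

\begin{prop}\label{prop:DL}
The field $\Lr_N$ converges in law to $\Lr$, uniformly on compact subsets of $\R^4_\uparrow$, if and only if $\ell_N\to0$. In that case, take any longest path from $\Pi(0,0)$ to $\Pi(0,1)$ and join its points and these two corners by segments. The preimage of this line under $\Pi$ converges in law, for the Hausdorff distance, to the graph of the geodesic of $\Lr$ from $(0,0)$ to $(0,1)$.
\end{prop}

For example, take the square $[0,n]^2$ and $\bh=(h,h)$ with $h=o(n)$. Then $\bd=(1,1)$, $N=n/(1+2h)$ and $\ell_N=(1+2h)^{4/3}n^{-1/3}$.
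\begin{itemize}
\item If $h\ll n^{1/4}$, the limit is the directed landscape. All heights see the same noise.
\item If $h\sim cn^{1/4}$, the limit is $\bP_\ell$ with $\ell=(2c)^{4/3}$. The noise is $\ell$-periodic in the height.
\item If $h\gg n^{1/4}$, the limit is $\bP_\infty$. Different heights see independent noises, in a sense which characterizes this law (Proposition \ref{prop:char}).
\end{itemize}
Replacing $N$ by $c^3N$ shows that the dilation $(x,t,z)\mapsto(c^2x,c^3t,cz)$ maps $\bP_\ell$ to $\bP_{c\ell}$. In particular $\bP_\infty$ is scale invariant.

\subsubsection*{Discrete settings}

Let now $\Xi\subset\Z^2$ contain each site independently with a fixed probability $p\in(0,1)$, and let $\bh\in\Z_{\ge0}^2\setminus\{\mathbf 0\}$. The definition of $L^{\bh}$ is unchanged. The role of $L(\bw,\bw')$ is played by the last-passage time across the lattice points of the rectangle $[\bw,\bw']$, with i.i.d.\ weights equal to $j\ge0$ with probability $p^j(1-p)$. The functions \eqref{eq:gcont} are replaced by those of \cite{Joh00}:
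\[
g(\alpha,\beta)=\frac{p(\alpha+\beta)+2\sqrt{p\alpha\beta}}{1-p},\qquad
\chi(\alpha,\beta)=\frac{p^{1/6}(\sqrt\alpha+\sqrt{p\beta})^{2/3}(\sqrt\beta+\sqrt{p\alpha})^{2/3}}{(1-p)(\alpha\beta)^{1/6}}.
\]
Theorem \ref{th:DV} is proved in \cite{DV} for this model too.

\begin{theo}\label{th:discrete}
Theorems \ref{th:identity} and \ref{th:main} and Proposition \ref{prop:DL} hold in the discrete settings, with the same laws $\bP_\ell$.
\end{theo}

For fixed $\bh$, the vectors $(a,b)=\bd+g(\bd)\bh$ with $\bd\in(0,\infty)^2$ are exactly those strictly between the flat edges of the limit shape \cite{BG}, that is,
\begin{equation}\label{eq:cone}
\frac{h_1}{h_2-1+1/p}<\frac ab<\frac{h_1-1+1/p}{h_2}.
\end{equation}
Evaluating $\Lr_N$ within $O(N^{-2/3})$ of $(0,0;0,1)$ therefore gives the following.

\begin{coro}\label{coro:TW}
Fix $\bh$, and let $(a,b)=\bd+g(\bd)\bh$ satisfy \eqref{eq:cone}. Then
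\[
\frac{1+\nabla g(\bd)\cdot\bh}{\chi(\bd)\,n^{1/3}}\Big(L^{\bh}\big((1,1),(an,bn)+\bh\big)-g(\bd)n\Big)
\]
converges in law to the GUE Tracy-Widom distribution.
\end{coro}

In \cite{BG} this is obtained when $a/h_1=b/h_2$, with two-sided bounds in the other directions. The gap $(1,0)$ is equivalent to the Sepp\"al\"ainen-Johansson model, for which Tracy-Widom fluctuations are due to Johansson \cite{Joh01} and convergence to the landscape, in the hypograph topology, to \cite{DV}. For the gap $(1,1)$, Georgiou and Ortmann \cite{GO} study directions approaching a flat edge. We do not treat that regime, since $p$ and $\bd$ are fixed.

\begin{remark}
The closest earlier work is that of Dauvergne and Zhang \cite{DZ}. We use their characterization of the landscape for $\ell=0$, and their idea of exchanging thin time slabs for $0<\ell<\infty$. They consider couplings of exclusion processes whose clocks are periodic in the height, with a fixed period, and obtain the landscape. They ask for a construction of the scaling limit when all clocks are independent, and expect it to be driven by a three-dimensional noise. The law $\bP_\infty$ answers the analogous question for Poisson and geometric last-passage percolation. Our characterization of $\bP_\infty$ does not refer to a model, but we do not check its hypotheses for exclusion processes.
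\end{remark}

\section{Proofs common to the three regimes}

We treat both settings together, so Theorem \ref{th:discrete} is proved along with the other statements.

\subsection{Preliminary results}

We use the following properties of $\Lr$ from \cite{DOV}. It has independent increments in time, and $\Lr(x,s;y,t)=\max_{x'}[\Lr(x,s;x',s')+\Lr(x',s';y,t)]$ for $s<s'<t$. Its law is invariant under translations, time reversal and the $1:2:3$ scaling. The process $\Lr(0,0;x,1)+x^2$ is stationary with Tracy-Widom marginals, which have no atoms. Geodesics exist between all pairs of points in the right time order, and are a.s.\ unique for a fixed pair. Finally, by \cite[Cor.~10.7]{DOV}, there is a random variable $\mathcal C$ with $\P(\mathcal C>m)\le ce^{-c'm^{3/2}}$ such that on $\R^4_\uparrow$
\begin{equation}\label{eq:shape}
\Big|\Lr(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le\mathcal C\,(t-s)^{1/3}\log^2\Big(2+\|(x,s,y,t)\|+\frac1{t-s}\Big).
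\end{equation}
We also need two further results.

\begin{theo}[Calvert-Hammond-Hegde (\cite{CHH}, Th.~1.1)]\label{th:CHH}
For each $d\ge1$, the law of $\Lr(0,0;\cdot,1)-\Lr(0,0;-d,1)$ on $[-d,d]$ has a square integrable density with respect to the law of a Brownian motion of variance $2$.
\end{theo}

\begin{theo}[Dauvergne-Zhang (\cite{DZ}, Th.~1.1)]\label{th:DZ}
Let $\mathcal M$ be a random real function on $\R^4_\uparrow\cap\Q^4$. Assume that $\mathcal M(o;o')+\mathcal M(o';o'')\le\mathcal M(o;o'')$, that the functions $\mathcal M(\cdot,s_{i-1};\cdot,s_i)$ are independent for rational $s_0<\dots<s_n$, and that $\mathcal M(o;\cdot)$ has the law of $\Lr(o;\cdot)$ for each $o\in\Q^2$. Then $\mathcal M$ is the restriction of a directed landscape.
\end{theo}

Time will be cut into slabs of small length $r$. Throughout,
\[
\Lambda=\log(1/r),\qquad\delta=r^{1/4},\qquad\eta=r^{1/13},\qquad R=r^{-1/4},\qquad \B_s=[-R,R]\times\{s\}\times[-R,R].
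\]
A quantity is \emph{negligible} if it is $O(r^n)$ for every $n$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Times stay in a fixed bounded interval, and all such bounds are uniform in the slab and in the subsets of it that we consider. They can therefore be summed over the slabs.

A function $f:\R\to\R$ is \emph{regular} if
\begin{align}
&f(x)\le\Lambda^{3/2}-|x|^{7/4}&&\text{for all }x,\label{eq:R1}\\
&f(x)\ge-\Lambda^3,\quad|f(x)-f(y)|\le\Lambda^2|x-y|^{1/3}&&\text{for }|x|,|y|\le2\Lambda,\ |x-y|\le1.\label{eq:R2}
\end{align}
For small $r$, a regular function varies by at most $\eta$ over distances $3\delta$ in $[-2\Lambda,2\Lambda]$. Moreover, if $f$ and $-\psi$ satisfy \eqref{eq:R1}, then
\begin{equation}\label{eq:window}
\psi(x)-1\le z\le f(x)\quad\Longrightarrow\quad|x|\le\Lambda\text{ and }|z|\le\Lambda^2 .
\end{equation}

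\subsection{Proof of Theorem \ref{th:identity}: independent layers}

As in \cite{BG}, the reason for the identity is that each Hammersley line is built from unexplored points. We express this by giving each line its own point process.

Let $(\Xi_k)_{k\in\Z}$ be independent copies of $\Xi$. Put $Q=[0,\infty)^2$, $k_*=\min_ik_i$, and $D_k=\bigcup_{i:k_i\ge k}(\bw_i+k_i\bh+Q)$. Define a decreasing sequence of sets by $U_{k_*}=D_{k_*}$ and
\begin{equation}\label{eq:rec}
U_{k+1}=D_{k+1}\cup\big((\Xi_k\cap U_k)+\bh+Q\big).
\end{equation}
Let $k>\max_ik_i$. Unrolling \eqref{eq:rec}, we see that $\bw'+k\bh\in U_k$ if and only if for some $i$ there are points $\xi_l\in\Xi_l$, $k_i\le l<k$, with
\begin{equation}\label{eq:chain}
\bw_i\le\xi_{k_i}-k_i\bh\le\dots\le\xi_{k-1}-(k-1)\bh\le\bw'.
\end{equation}
(A chain which starts from the $i$-th quadrant at a layer below $k_i$ can be shortened to one of this form.) The processes $\Xi_l-l\bh$ are again independent copies of $\Xi$. Hence
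\[
\rho=\P(\forall j:\ \bw'_j+k'_j\bh\notin U_{k'_j})
\]
does not depend on $\bh$, the value $\bh=\mathbf 0$ included.

Suppose $\bh\ne\mathbf 0$, so that $\bigcap_kU_k=\emptyset$. Let $\tilde\Xi$ coincide with $\Xi_k$ on $U_k\setminus U_{k+1}$, and with $\Xi_{k_*-1}$ outside $U_{k_*}$. The layer used at $\bw$ is determined by the points of the layers in $\bw-\bh-Q$. Reveal the layers in successive strips on which $w_1+w_2$ ranges over a half-open interval of length $h_1+h_2$. In each strip the choice of layers is known beforehand, so $\tilde\Xi$ has the law of $\Xi$.

A point of $\Xi_k\cap U_{k+1}$ is redundant in \eqref{eq:rec}, since it lies in $D_{k+1}$ or above another point of $\Xi_k\cap U_k$. Adding points of $U_{k+1}$ has no effect either. Thus \eqref{eq:rec} still holds when every $\Xi_k$ is replaced by $\tilde\Xi$. By \eqref{eq:chain}, $\rho$ is then the left-hand side in Theorem \ref{th:identity}.

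In the continuous settings, letting $\bh\to\mathbf 0$ gives the right-hand side. In the discrete settings, we may assume that all corners are lattice points, and we take $\bh=\mathbf 0$ in \eqref{eq:rec}. For $\bw\in\Z^2$ put $H(\bw)=\sup\{k:\bw\in U_k\}$ and
\[
H^-(\bw)=\max\Big(H(\bw-(1,0)),\ H(\bw-(0,1)),\ \sup\{k_i:\bw_i\le\bw\}\Big),
\]
with $\sup\emptyset=-\infty$. For $\bw\in U_{k_*}$, the difference $H(\bw)-H^-(\bw)$ is the number of consecutive layers which contain $\bw$, starting from layer $H^-(\bw)$. Since $H^-(\bw)$ depends only on smaller sites, these differences are i.i.d.\ geometric. With them as weights, $H(\bw)=\max_i(k_i+L(\bw_i,\bw))$. So $\rho$ is again the right-hand side. \qed

\medskip
By inclusion-exclusion, and by monotonicity and right-continuity in the upper corner, the random set $\{v:k(v)>k(u),\ u\ar_Nv\}$ has, for fixed $u$, the same law as without gaps. The same holds for the set of points leading to a fixed $v$.

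\subsection{Limit points}

We call a related pair an \emph{arrow}, and write $A\ar B$ if there is an arrow from a point of $A$ to a point of $B$. The set $A$ is \emph{earlier} than $B$ if $t_u<t_v$ for all $u\in A$, $v\in B$. For real $\zeta$, $A+\zeta$ denotes the vertical translate of $A$.

Let $A$ be earlier than $B$, both finite, and let the points of $A_N,B_N$ converge to those of $A,B$. By Theorems \ref{th:identity} and \ref{th:DV}, $\P(A_N\ar_NB_N)$ tends to the probability of $A\ar B$ for the landscape order. If $u_N\to u$ and $v_N\to v$, the event $\{u,u_N\}\ar_N\{v,v_N\}$ contains both $\{u\ar_Nv\}$ and $\{u_N\ar_Nv_N\}$, and the three probabilities have the same limit. Hence
\begin{equation}\label{eq:cont}
\P\big(\{u_N\ar_Nv_N\}\,\triangle\,\{u\ar_Nv\}\big)\longrightarrow0 .
\end{equation}
Every subsequence has a further subsequence along which the finite-dimensional distributions converge for rational pairs, and then for all pairs by \eqref{eq:cont}. We call the result a \emph{limit point}. It is determined by its restriction to $\Q^3$. From now on, points in a limit are rational unless otherwise stated, and arrows go strictly forward in time.

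\begin{lem}
Every limit point has the following properties.
\begin{itemize}
\item[\rm(T)] The relation is a.s.\ transitive.
\item[\rm(M)] If $A$ is earlier than $B$, then $\P(A\ar B)$ is the same as for the landscape order.
\item[\rm(I)] For $s_0<\dots<s_n$, the families of arrows from time $s_{i-1}$ to time $s_i$ are independent.
\end{itemize}
\end{lem}

\begin{proof}
Property (T) passes to the limit. We have seen (M) for finite sets, and it extends to countable sets by monotone convergence. The event $u\ar_Nv$ depends only on the points of $\Xi$ in $[P(u),P(v)]$. The vector $\nabla g$ has positive entries, and
\[
\nabla g\cdot P(u)=\gamma N(1+\nabla g\cdot\bh)\big(t_u+O(N^{-2/3})\big).
\]
So finite families of arrows over disjoint closed time intervals are independent for large $N$. Adjacent intervals follow by \eqref{eq:cont}.
\end{proof}

Write $F(A)=\{v:A\ar v\}$, and $F_s(A)$ for the part of $F(A)$ at time $s$.

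\begin{lem}\label{lem:basic}
Consider a random relation on $\Q^3$ satisfying {\rm(T)}, {\rm(M)} and {\rm(I)}.
\begin{itemize}
\item[\rm(a)] For fixed $A$, the part of $F(A)$ later than $A$ has the same law as for the landscape order, and likewise backwards in time. In particular, a.s.,
\[
F(u)=\{w:t_w>t_u,\ z_w<f_u(x_w,t_w)\},\qquad\{w:w\ar v\}=\{w:t_w<t_v,\ z_w>\psi_v(x_w,t_w)\},
\]
where $f_u$ and $\psi_v$ are continuous and distributed as $z_u+\Lr(x_u,t_u;\cdot)$ and $z_v-\Lr(\cdot;x_v,t_v)$.
\item[\rm(b)] The indicator of $u\ar v$ is continuous in probability in $(u,v)$.
\item[\rm(c)] If $t_u<s<t_v$, then a.s.\ $u\ar v$ if and only if $u\ar w\ar v$ for some $w$ at time $s$.
\item[\rm(d)] For fixed $u$, w.o.p.\ $f_u(\cdot,s)$ satisfies \eqref{eq:R1}, uniformly in $s>t_u$. If $s-t_u$ is bounded away from $0$, it is regular w.o.p. The same holds for $-\psi_v$.
\item[\rm(e)] Let $s'\ge s+r$. W.o.p., no point $(x,s,z)\notin\B_s$ with $z\le\Lambda^{3/2}-|x|^{7/4}$ has an arrow to a point of time $s'$ and height at least $-R/2$.
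\end{itemize}
\end{lem}

\begin{proof}
Item (a) follows from (M) by inclusion-exclusion, and (b) is proved as \eqref{eq:cont}. In (c), the second event is contained in the first. By (a) and (I) its probability is the same as for the landscape order, where the two events a.s.\ coincide.

For (d), the two pointwise bounds follow from \eqref{eq:shape}, since $\mathcal C\le\Lambda$ w.o.p. The $\frac13$-H\"older norm of a Brownian motion on a unit interval is at most $\Lambda$ w.o.p. By Theorem \ref{th:CHH}, scaling and stationarity, that of $f_u(\cdot,s)$ on each unit interval meeting $[-2\Lambda,2\Lambda]$ is then $O(\Lambda)$ w.o.p., the parabola included.

By (M), it suffices to prove (e) for the landscape order. The points in question have $z\le-\max(R,|x|)$, whereas \eqref{eq:shape} gives $\sup_y\Lr(x,s;y,s')=O(\Lambda\log^2(|x|+1/r))$ when $\mathcal C\le\Lambda$.
\end{proof}

By (a), an arrow persists when its origin is raised or its endpoint is lowered. For finite $A$ we put $f_A=\max_{u\in A}f_u$ at times later than $A$.

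\subsection{Periodicity and locality}\label{sec:local}

Without the integer part, \eqref{eq:kP} defines a linear bijection $u\mapsto(P(u),k(u))$ from $\R^3$ to $\R^2\times\R$. We call the preimage of $(\bw,k)$ its \emph{lift}, and write $\hat\Xi$ for the lift of $\Xi\times\Z$. An arrow $u\ar_Nv$ with $k(v)>k(u)$ is witnessed by points $\xi_{k(u)},\dots,\xi_{k(v)-1}$ of $\Xi$. The lifts of the pairs $(\xi_k,k)$ form a \emph{path} from $u$ to $v$ in $\hat\Xi$. By \eqref{eq:chain}, the conditions for a sequence of points of $\R^3$ to form a path do not involve $\bh$.

Decomposing $\bh$ in the basis $(\bd,\be)$, we find that the lift of $(\mathbf 0,1)$ is
\[
\bq_N=\ell_N\big(O(N^{-1/3}),\,O(N^{-2/3}),\,1\big).
\]
Both $\hat\Xi$ and $\ar_N$ are invariant under translation by $\bq_N$. By \eqref{eq:cont}, in a limit point and for real $u,v$,
\begin{equation}\label{eq:period}
u\ar v\iff u+\zeta\ar v+\zeta\quad\text{a.s.,}\qquad\text{for }\zeta\in\ell\Z\text{ if }0<\ell<\infty,\text{ and for }\zeta\in\R\text{ if }\ell=0 .
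\end{equation}
On the other hand, a region whose heights lie in an interval of length less than $\ell_N$ contains at most one lift of $\{\bw\}\times\Z$ for each $\bw$. In such a region $\hat\Xi$ is distributed as if its layers were independent copies of $\Xi$. Its law there does not depend on $\bh$, and its restrictions to disjoint subsets are independent.

\begin{lem}[Confinement]\label{lem:conf}
Outside an event whose probability has a negligible $\limsup$ as $N\to\infty$, the following holds for all real $u\in\B_s$, $v\in\B_{s+r}$ with $u\ar_Nv$. If $w$ lies on a path from $u$ to $v$, or if $w=v$, then
\[
|x_w-x_u|\le\delta,\qquad z_v-\delta\le z_w\le z_u+\delta .
\]
\end{lem}

\begin{proof}
Consider the points $u'=(x',s-r,z')$ with $x',z'\in r\Z\cap[-2R,2R]$. Their number is polynomial in $1/r$, and the set reached from each of them has the same law as without gaps. By Theorem \ref{th:DV} and \eqref{eq:shape}, outside an event as in the statement,
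\[
z_w\le z'-\frac{(x_w-x')^2}{r}-\frac\delta5\quad\Longrightarrow\quad u'\ar_Nw\quad\Longrightarrow\quad z_w\le z'-\frac{(x_w-x')^2}{2r}+\frac\delta5
\]
for all these $u'$ and all $w$ with $|x_w|\le2R$, $t_w\in[s,s+r]$, $k(w)>k(u')$. Given $u$, choose $u'$ with $|x'-x_u|\le r$ and $|z'-z_u-\delta/2|\le r$. Then $u'\ar_Nu$, so by transitivity the upper bound applies to points reached from $u$. Arguing in the same way backwards from time $s+2r$, we obtain
\begin{equation}\label{eq:sandwich}
z_v-\delta\le z_w\le z_u+\delta-\frac{(x_w-x')^2}{2r}
\end{equation}
whenever $u\ar_Nw\ar_Nv$, $|x_w|\le2R$, $t_w\in[s,s+r]$ and $k(u)\le k(w)\le k(v)$.

Given a path, lift the segments $[P(u),\xi_{k(u)}]$, $[\xi_{k-1}+\bh,\xi_k]$ and $[\xi_{k(v)-1}+\bh,P(v)]$ to the layers $k(u)$, $k$ and $k(v)$ respectively. Every point $w$ so obtained satisfies $u\ar_Nw\ar_Nv$. The projections of these segments on the $(x,t)$-plane form a continuous curve from $(x_u,s)$ to $(x_v,s+r)$, along which time does not decrease. The curve cannot reach $|x_w-x_u|=\delta$, because $(\delta-r)^2/(2r)>2R+2\delta$ for small $r$, which contradicts \eqref{eq:sandwich}. So \eqref{eq:sandwich} applies along the whole path, and at $v$.
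\end{proof}

\begin{lem}\label{lem:local}
Every limit point satisfies {\rm(L1)} below. If $\ell=\infty$, it also satisfies {\rm(L2)}.
\begin{itemize}
\item[\rm(L1)] W.o.p., every arrow $u\ar v$ from $\B_s$ to $\B_{s+r}$ has $|x_v-x_u|\le\delta$ and $z_v\le z_u+\delta$.
\item[\rm(L2)] Let $U\subset\B_s$ and $V\subset\B_{s+r}$ be such that no $(u,v)\in U\times V$ has both $|x_v-x_u|\le3\delta$ and $z_v\le z_u+3\delta$. Then the arrows from $U$ to $\B_{s+r}$ and the arrows from $\B_s$ to $V$ are independent, up to a negligible error in total variation.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to consider finitely many pairs, with bounds that do not depend on them. Then (L1) is contained in Lemma \ref{lem:conf}. By the same lemma, paths from $U$ stay in
\[
\bigcup_{u\in U}\{w:|x_w-x_u|\le\delta,\ -2R\le z_w\le z_u+\delta\},
\]
and paths to $V$ stay in
\[
\bigcup_{v\in V}\{w:|x_w-x_v|\le2\delta,\ z_v-\delta\le z_w\le2R\}.
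\]
These sets are disjoint, so the restrictions of $\hat\Xi$ to them are independent once $\ell_N>4R$.
\end{proof}

\section{Proofs in the three regimes}

To prove convergence in Theorem \ref{th:main}, we show that two limit points with the same $\ell$ are equal. They may come from different directions, gaps or settings.

\subsection{The case $\ell=0$ and the proof of Proposition \ref{prop:DL}}

In a limit point put $\mathcal M(x,s;y,t)=f_{(x,s,0)}(y,t)$. By \eqref{eq:period}, a.s.\ $u\ar v$ if and only if $z_v-z_u<\mathcal M(x_u,t_u;x_v,t_v)$. The three hypotheses of Theorem \ref{th:DZ} follow from (T), (I) and Lemma \ref{lem:basic}(a). Hence the limit point is the landscape order.

\begin{proof}[Proof of Proposition \ref{prop:DL}]
The variable $\Lr_N(0,0;0,1)$ takes its values in a translate of $\ell_N\Z$, so the condition $\ell_N\to0$ is necessary. Assume that it holds.

The lift of $(\Pi(y,t),k)$ is $(y,t,0)+(k-\gamma Nt)\bq_N$. Let $u_N$ be the lift of $(\Pi(x,s),\lfloor\gamma Ns\rfloor)$, which tends to $(x,s,0)$. Then $\Lr_N(x,s;y,t)\ge z$ if and only if $u_N\ar_Nv_N$, for a point $v_N=(y,t,z)+o(1)$, uniformly on compact sets. By \eqref{eq:cont}, the finite-dimensional distributions of $\Lr_N$ converge to those of $\Lr$. The set reached from $u_N$ has the same law as without gaps, so Theorem \ref{th:DV} also gives the locally uniform convergence of $\Lr_N(o;\cdot)$ for each fixed $o$. The same is true of $\Lr_N(\cdot;o)$. Finitely many of these processes converge jointly, since their finite-dimensional distributions do.

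Fix a compact subset of $\R^4_\uparrow$ and a small $\tau>0$. For $o=(x,s)$ choose $o^\pm\in\tau\Z^2$ with positions within $\tau$ of $x$ and times in $s\pm[\tau,2\tau]$. By \eqref{eq:super},
\[
\Lr_N(o;o^+)+\Lr_N(o^+;o')\le\Lr_N(o;o')\le\Lr_N(o^-;o')-\Lr_N(o^-;o).
\]
The two bounds involve finitely many processes with one fixed end, so they converge uniformly on the compact set. Their limits tend uniformly to $\Lr$ as $\tau\to0$, by continuity and \eqref{eq:shape}. This proves the first assertion.

The second follows by the usual argument (compare \cite{DOV,DV}). Take a coupling in which the convergence is almost sure, and let $o=(0,0)$, $o'=(0,1)$. Cutting a longest path loses at most one point, so every point $m$ of the rescaled line satisfies
\[
\Lr_N(o;m)+\Lr_N(m;o')\ge\Lr_N(o;o')-\ell_N .
\]
An accumulation point of such $m$ with time in $(0,1)$ therefore lies on the geodesic. For an accumulation point $(x,0)$, the upper bound above with $o^-=(0,-\tau)$ gives
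\[
\Lr(o^-;x,0)-\Lr(o^-;o)+\Lr(x,0;o')\ge\Lr(o;o').
\]
Letting $\tau\to0$ forces $x=0$. Time $1$ is symmetric. Since the lines are connected and cover the time interval $[0,1]$, they converge to the graph of the geodesic.
\end{proof}

\subsection{The case $\ell=\infty$}

This case follows from Lemma \ref{lem:local} and the next statement, which characterizes $\bP_\infty$.

\begin{prop}\label{prop:char}
At most one law of a random relation on $\Q^3$ satisfies {\rm(T)}, {\rm(M)}, {\rm(I)}, {\rm(L1)} and {\rm(L2)}.
\end{prop}

We call a law \emph{determined} if it is the same for all relations with these five properties. We first show that a surface $f_a$ evolves independently of an older surface as long as it lies above it. This is in the spirit of Arratia's construction of coalescing Brownian motions \cite{Arr}, and it determines the joint law for nested sets of sources. Unlike coalescing paths, our surfaces can cross. We deal with this by cutting them along each other, which reduces a general family to a nested one.

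\subsubsection{Exploration above a floor}

Let $C\neq\emptyset$ be a finite set earlier than a point $a$, and call $\phi=f_C$ the \emph{floor}. Fix a rational $\eps\in(0,\frac12)$. Take $r=1/n!$ with $n\to\infty$, so that any given rational time eventually belongs to $r\Z$. Put
\[
V_s=\{w\in\B_{s+r}:\ |x_w|\le\Lambda,\ z_w>\phi(x_w,s)+\eps/2\}.
\]
Start from $K^*_{t_a}=\{a\}$ and $M^*_{t_a}=\emptyset$, and define for $s=t_a,t_a+r,\dots$
\begin{align*}
K_s&=\{w\in K^*_s:z_w>\phi(x_w,s)+\eps\},&M_s&=M^*_s\cup\big((K^*_s\setminus K_s)-2\eps\big),\\
K^*_{s+r}&=F_{s+r}(K_s)\cap V_s,&M^*_{s+r}&=F_{s+r}(M_s).
\end{align*}
Thus a point which comes within $\eps$ of the floor is pushed down by $2\eps$, and evolves freely afterwards. We have $M_s\subset F(C)$, and $K_s\cup M_s\subset F(a)$ for $s>t_a$. Each trajectory is pushed at most once, but at a time which depends on the trajectory. The next lemma shows that little is lost. For $\theta>0$ let
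\[
\mathcal N_\theta(w)=\{w':\ t_{w'}=t_w,\ |x_{w'}-x_w|\le\theta,\ z_{w'}\ge z_w-\theta\}.
\]

\begin{lem}\label{lem:push}
For every $w$ with time $T>t_a$ and every $\theta>0$,
\[
\lim_{\eps\to0}\limsup_{r\to0}\P\big(a\ar w,\ (K_T\cup M_T)\cap\mathcal N_\theta(w)=\emptyset\big)=0 .
\]
\end{lem}

\begin{proof}
We undo the push by setting
\[
Y_s=K_s\cup(M_s+2\eps)=K_s^*\cup(M_s^*+2\eps).
\]
Fix $v$ with $t_v>T$. We claim that for $t_a\le s<T$,
\begin{equation}\label{eq:monotone}
\P(Y_{s+r}\ar v)\ge\P(Y_s\ar v)-\text{negligible}.
\end{equation}
Let $G$ be the set of points at time $s+r$ with an arrow to $v$, that is, those above $\psi=\psi_v(\cdot,s+r)$. Write $\P^*$ for the probability given $\phi(\cdot,s),K_s,M_s$ and $G$. By (I) and Lemma \ref{lem:basic}(c), these data are independent of the arrows from time $s$ to time $s+r$. We may assume that $\phi(\cdot,s)$ and $-\psi$ are regular. We have
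\begin{equation}\label{eq:Harris}
\P^*(Y_s\nar v)=\P^*(Y_s\nar G)\ge\P^*(K_s\nar G)\,\P^*(M_s\nar G-2\eps).
\end{equation}
Indeed, by (M) each probability in the inequality can be computed for the landscape order. There $M_s\nar G-2\eps$ means $M_s+2\eps\nar G$, and the inequality is inherited, through Theorem \ref{th:DV}, from the Harris inequality for the Poisson process.

Each of the events
\[
E_1=\{K_s\ar G\cap V_s\},\qquad E_2=\{M_s\cap\B_s\ar(G-2\eps)\cap\B_{s+r}\}
\]
implies $Y_{s+r}\ar v$. Since $M_s$ lies below the regular function $\phi(\cdot,s)$, property (L2) applies to $M_s\cap\B_s$ and $V_s$. It gives
\[
\P^*(Y_{s+r}\nar v)\le\P^*(E_1^c)\,\P^*(E_2^c)+\text{negligible}.
\]
In view of \eqref{eq:Harris}, it remains to show that $\{K_s\ar G\}\setminus E_1$ and $\{M_s\ar G-2\eps\}\setminus E_2$ have negligible probability.

An arrow from $M_s$ to $G-2\eps$ ends in $F(C)$. So w.o.p.\ its endpoint satisfies the bounds in \eqref{eq:window}, and its origin lies in $\B_s$ by Lemma \ref{lem:basic}(e). This settles the second event.

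For the first, suppose that some $u\in K_s$ has $z_u-\eps/4>\psi(x_u)$. Then $(x_u,s+r,z_u-\eps/4)$ belongs to $G\cap V_s$ and is reached from $u$ w.o.p., so $E_1$ holds w.o.p. Otherwise $\psi(x_u)>\phi(x_u,s)+3\eps/4$ for all $u\in K_s$. The endpoint $u'$ of an arrow from $u\in K_s$ to $G$ lies between $\psi$ and $f_a(\cdot,s+r)$. W.o.p.\ every such endpoint satisfies the bounds in \eqref{eq:window}, and $|x_{u'}-x_u|\le\delta$ by (L1). Then
\[
z_{u'}>\psi(x_{u'})\ge\phi(x_{u'},s)+3\eps/4-2\eta,
\]
so $u'\in V_s$. This proves \eqref{eq:monotone}.

Let $Z=K_T\cup M_T$. By (I) and (M), $\P(Z\ar v)=\P(Z+2\eps\ar v+2\eps)$. Summing \eqref{eq:monotone} for the target $v+2\eps$, we get as $r\to0$
\[
\P(Z\ar v)\ge\P(Y_T\ar v+2\eps)\ge\P(a\ar v+2\eps)-o(1).
\]
Since $Z\subset F(a)$, it follows that $\lim_{\eps\to0}\limsup_{r\to0}\P(a\ar v,\ Z\nar v)=0$.

Finally take $v=(x_w,T+\tau,z_w-\theta/2)$, with $\theta$ and $\tau$ rational. Apply \eqref{eq:shape} to $\psi_v$, and recall that $f_a(\cdot,T)$ is bounded above. With probability tending to one as $\tau\to0$, we have $w\ar v$, and every point of $F_T(a)$ with an arrow to $v$ lies in $\mathcal N_\theta(w)$. The lemma follows.
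\end{proof}

\subsubsection{Nested sources}

\begin{lem}\label{lem:nested}
For finite sets $A_1\subset\dots\subset A_q$, the law of $(F(A_1),\dots,F(A_q))$ is determined.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $u_1,\dots,u_q$ have strictly increasing times, and let $C_j=\{u_1,\dots,u_j\}$. We show by induction on $q$ that the joint law of the sets $F(C_j)$ after time $t_{u_q}$ is determined. For $q=1$ this is Lemma \ref{lem:basic}(a). For $q>1$, run the exploration with $C=C_{q-1}$ and $a=u_q$, up to a fixed time.

For $j<q$ define truncated evolutions by
\[
\tilde F^j_{t_a}=F(C_j)\cap\B_{t_a},\qquad\tilde F^j_{s+r}=F(\tilde F^j_s)\cap\B_{s+r}.
\]
By Lemma \ref{lem:basic}(c)--(e), w.o.p.\ $\tilde F^j_s$ and $F_s(C_j)$ agree above height $-R/2$ at every step. So we may read the floor on $[-2\Lambda,2\Lambda]$ from the upper boundary of $\tilde F_s^{q-1}$, and this changes $(K_s)$ only with negligible probability. With this convention, $((\tilde F_s^j)_{j<q},K_s)$ is a Markov chain.

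Consider a second chain, in which the $\tilde F^j$ are unchanged but $K^*_{s+r}$ is obtained from $K_s$ with the arrows of an independent landscape order. From a state with a regular floor, the two transition kernels differ by a negligible amount in total variation. Indeed, (L2) with $U=\tilde F_s^{q-1}$ and $V=V_s$ makes $K^*_{s+r}$ independent of $(\tilde F^j_{s+r})_{j<q}$ up to such an error, and Lemma \ref{lem:basic}(a) gives its law. The floor is regular at every step w.o.p., so the laws of the two chains are within a negligible distance.

In the second chain, $(K_s)$ is w.o.p.\ a fixed function of $F(C)$ and of the independent landscape. Let $B$ be a finite set later than $a$. By the induction hypothesis, the joint law of $(K_s)$ and $(F(C_j)\cap B)_{j<q}$ is determined up to a negligible error.

For $w\in B$, compare $\{C_q\ar w\}$ with $\{C\ar w\}\cup\{K_{t_w}\cap\mathcal N_\theta(w)\ne\emptyset\}$. Since $K_{t_w}\subset F(a)$ and $M_{t_w}\subset F(C)$, they can differ only on the event of Lemma \ref{lem:push}, or if one of $\{a\}$, $C$ has an arrow to $\mathcal N_\theta(w)$ but none to $w$. The latter has vanishing probability as $\theta\to0$. Letting $r$, then $\eps$, then $\theta$ tend to $0$ completes the induction.

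\emph{Step 2.} Suppose that all points of $A_q$ have the same time. List them so that each $A_i$ is an initial segment, and increase the time of the $j$-th point by $j\tau$. Step 1 and Lemma \ref{lem:basic}(b) give the result as $\tau\to0$. By monotone convergence it extends to countable nested sets at a common time.

In general, take finitely many times which include those of $A_q$. Along them, the nested sets $F_s(A_i)\cup\{u\in A_i:t_u=s\}$ form a Markov chain, by (I) and Lemma \ref{lem:basic}(c). We have just determined the law of their images at the next time.
\end{proof}

\subsubsection{Cutting along a surface}

Let $c$ be a point earlier than a finite set $A$. Let $S(A)$ be the set of $w\in F(c)$ such that $w\in A$, or such that the vertical line through $w$ meets $F(A)\setminus F(c)$. This set increases with $A$, and it is a function of $F(c)$ and $F(A\cup\{c\})$.

\begin{lem}\label{lem:cut}
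Almost surely, $F(A)\cap F(c)=F(S(A))$.
\end{lem}

\begin{proof}
A point of $S(A)$ belongs to $F(c)$ and to $A\cup F(A)$, which gives one inclusion. For the other we may take $A=\{a\}$, and we write $S=S(A)$. If $c\ar a$, then $a\in S$ and there is nothing to prove.

Run the exploration with $C=\{c\}$. On $\{c\nar a\}$, the point $a$ is not pushed if $\eps$ is small enough. By Lemma \ref{lem:basic}(c)--(e) and (L1), w.o.p.\ $\phi(x,s+r)\le\phi(x,s)+\eta+\delta$ for all $|x|\le\Lambda$ and all steps $s$. Then $K^*_{s+r}\subset F(a)\setminus F(c)$, so every pushed point lands in $S$, and $M_T\subset S\cup F(S)$. Lemma \ref{lem:push} now has the following consequence. Almost surely on $\{c\nar a\}$, for all $w\in F(a)$ and all rational $\theta>0$,
\begin{equation}\label{eq:meet}
\mathcal N_\theta(w)\text{ meets }\big(F(a)\setminus F(c)\big)\cup S\cup F(S).
\end{equation}

Let $v\in F(a)\cap F(c)$. For a large integer $j$, the point $w=(x_v,t_v-j^{-4},z_v+1/j)$ lies in $F(a)\cap F(c)$ by continuity, and $w\ar v$ by \eqref{eq:shape}. Choose $\theta$ so small that all points of $\mathcal N_\theta(w)$ have an arrow to $v$, and that $f_c(x,t_w)>z_w$ for $|x-x_w|\le\theta$. Let $w'$ be a point given by \eqref{eq:meet}. If $w'\in S\cup F(S)$, then $v\in F(S)$. Otherwise $(x_{w'},t_w,z_w)$ belongs to $S\cap\mathcal N_\theta(w)$, and again $v\in F(S)$.
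\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
We prove the following by induction on $m$. If $c_1,\dots,c_m$ have strictly increasing times and are earlier than the finite sets $A_1\subset\dots\subset A_q$, then the joint law of $F(c_1),\dots,F(c_m),F(A_1),\dots,F(A_q)$ is determined. With empty $A_i$, and by Lemma \ref{lem:basic}(b), this determines all finite-dimensional distributions.

The case $m=0$ is Lemma \ref{lem:nested}. For $m\ge1$, cut along $c=c_m$. Let $J$ be a finite set later than $c$, and fix deterministic sets $\Sigma_1\subset\dots\subset\Sigma_q\subset J$. Put $C^+=\Sigma_q\cup\{c\}$. The induction hypothesis applies to $c_1,\dots,c_{m-1}$ and the nested family
\begin{equation}\label{eq:newchain}
\Sigma_1\subset\dots\subset\Sigma_q\subset C^+\subset C^+\cup A_1\subset\dots\subset C^+\cup A_q .
\end{equation}
Going through the points of $\Sigma_q$ in order of time, we see by transitivity that $\Sigma_q\subset F(c)$ if and only if $\Sigma_q\subset F(C^+)$. On this event, $F(C^+)=F(c)$ and $F(C^+\cup A_i)=F(A_i\cup\{c\})$. Consequently the event
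\[
\{S(A_i)\cap J=\Sigma_i\text{ for all }i\}
\]
can be read from the sets reached from \eqref{eq:newchain}. On this event, so can $F(c)$, $F(A_i\cup\{c\})$ and $F(S(A_i)\cap J)$.

Sum over the finitely many choices of $(\Sigma_i)$, and let $J$ increase to the set of all rational points later than $c$. This determines the joint law of the sets $F(c_j)$, $F(A_i\cup\{c\})$ and $F(S(A_i))$, for $j\le m$ and $i\le q$. By Lemma \ref{lem:cut},
\[
F(A_i)=\big(F(A_i\cup\{c\})\setminus F(c)\big)\cup F(S(A_i)),
\]
which completes the induction.
\end{proof}

\subsection{The case $0<\ell<\infty$}

Let $\bP$ and $\bP'$ be two limit points with the same $\ell$. By \eqref{eq:period}, their noise lives on a cylinder. We show that in a thin slab the cylinder can be cut open, which brings us back to $\bP_\infty$.

For $\zeta\in[0,\ell)$, let $\mathcal E_\zeta$ be the set of pairs in $\B_s\times\B_{s+r}$ whose two heights lie in a common interval $(\zeta+j\ell+2\delta,\ \zeta+(j+1)\ell-2\delta)$, $j\in\Z$.

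\begin{lem}\label{lem:open}
The laws of the arrows in $\mathcal E_\zeta$ under $\bP$ and $\bP'$ are within a negligible distance in total variation.
\end{lem}

\begin{proof}
Take finitely many pairs. By \eqref{eq:period}, we may translate each of them so that $j=0$. They stay in the boxes when $R\ge2\ell$. By Lemma \ref{lem:conf}, before the limit the corresponding paths have heights in $[\zeta+\delta,\zeta+\ell-\delta]$, up to a negligible error. This interval is shorter than $\ell_N$ for large $N$. As noted in Section \ref{sec:local}, the law of $\hat\Xi$ there is unchanged if we replace the gaps by gaps with $\ell_N\to\infty$. Hence both laws are within a negligible distance of the law of the translated arrows under $\bP_\infty$.
\end{proof}

Let $u_1,\dots,u_m$ have time $s_0$ and $v_1,\dots,v_m$ have time $t_0>s_0$, repetitions being allowed. By inclusion-exclusion, (I) and Lemma \ref{lem:basic}(c), it suffices to show that
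\[
E=\{u_i\nar v_i\text{ for all }i\}
\]
has the same probability under $\bP$ and $\bP'$.

Let $\tau=j^{-4}$ for a large integer $j$. Cut $[s_0,t_0]$ into a first and a last slab of length $\tau$, and middle slabs of rational length $r$. A \emph{hybrid} is obtained by sampling the arrows across each slab independently, from $\bP$ or from $\bP'$, and concatenating them. By Lemma \ref{lem:basic}(a), the forward and backward sets of a point in a hybrid have, at the cutting times, the same laws as for the landscape order. We pass from $\bP$ to $\bP'$ by changing one slab at a time.

\medskip\noindent\emph{The end slabs.} Let $u_i'=(x_{u_i},s_0+\tau,z_{u_i}-1/j)$. As $\tau\to0$, $\P(u_i\ar u_i')\to1$ and $\P(u_i\ar v_i)-\P(u_i'\ar v_i)\to0$, and these quantities are the same in all hybrids. So $E$ is approximated by an event which does not involve the first slab. The last slab is symmetric. Changing these two slabs modifies $\P(E)$ by an amount which tends to $0$ with $\tau$, uniformly in $r$.

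\medskip\noindent\emph{A middle slab.} It remains to show that, for fixed $\tau$, changing a middle slab $[s,s+r]$ has a negligible effect. Condition on all the other slabs. Let $F_i$ be the set reached from $u_i$ at time $s$, which is the region below a function $f_i$. Let $G_i$ be the set leading to $v_i$ at time $s+r$, which is the region above a function $\psi_i$. The functions $f_i$ and $\psi_i$ are independent, and we may assume that $f_i$ and $-\psi_i$ are regular. The event $E$ says that $F_i\nar G_i$ for all $i$.

If $f_i(x)>\psi_i(x)+\eta$ for some $i$ and $x$, then $E$ has negligible conditional probability for both laws of the slab. Assume therefore that $f_i\le\psi_i+\eta$ for all $i$, and put
\[
X_i=\{x\in[-\Lambda,\Lambda]:f_i(x)\ge\psi_i(x)-2\eta\}.
\]
Apply \eqref{eq:window} to the forward and backward surfaces of the hybrid at both times $s$ and $s+r$. W.o.p., every arrow $u\ar w$ from $F_i$ to $G_i$ has its ends in the boxes, with positions in $[-\Lambda,\Lambda]$. By (L1) and regularity,
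\[
f_i(x_u)-2\eta\le\psi_i(x_u)-\eta<z_w\le z_u+\delta<f_i(x_u)+\eta .
\]
So $x_u\in X_i$, and both $z_u$ and $z_w$ are within $3\eta$ of $f_i(x_u)$.

Suppose that there is a $\zeta$ such that $\zeta+\ell\Z$ is at distance more than $5\eta$ from $\bigcup_if_i(X_i)$. Then all these arrows belong to $\mathcal E_\zeta$, and Lemma \ref{lem:open} shows that changing the slab has a negligible effect.

We finally show that such a $\zeta$ exists, outside an event of negligible probability. Cut $\R$ into intervals of length $\theta=1/\lceil\eta^{-1/3}\rceil$, with endpoints in $\theta\Z$. On each of those meeting $[-\Lambda,\Lambda]$, the function $f_i$ varies by at most $\Lambda^2\theta^{1/3}$. If there is no $\zeta$, then some $X_i$ meets at least
\[
\frac{\ell}{m(\Lambda^2\theta^{1/3}+10\eta)}\gg\Lambda
\]
intervals. Fix $n$. For small $r$, one of $O(\Lambda)$ unit intervals then contains $n+1$ pairwise non-adjacent intervals, on each of which the maximum of $f_i-\psi_i$ lies in $[-2\eta,\eta]$.

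Consider this event for a Brownian motion of variance $2$ plus a fixed continuous function. Given the increments inside $n+1$ prescribed intervals, the $n$ differences between consecutive maxima are independent Gaussian variables with variance at least $2\theta$. They all lie in $[-3\eta,3\eta]$ with probability $O((\eta/\sqrt\theta)^n)$. Summing over at most $\theta^{-n-1}$ choices of intervals gives $O(\theta^{-1}\eta^{n/2})$. Now condition on $\psi_i$, and transfer this bound to $f_i$ by Theorem \ref{th:CHH}, stationarity and the Cauchy-Schwarz inequality. The probability in question is $O(\Lambda\theta^{-1/2}\eta^{n/4})$ for every $n$, so it is negligible.

Letting $r\to0$ and then $\tau\to0$ gives $\bP(E)=\bP'(E)$. This proves convergence for every $\ell$.

\subsection{End of the proof of Theorem \ref{th:main}: the limits are distinct}

Let $0\le\ell'<\ell\le\infty$. Take $\zeta=\ell'$ if $\ell'>0$, and any $\zeta\in(0,\ell)$ otherwise. Let $u=(0,0,0)$ and $v=(0,r,0)$. Under every limit, each of the events $u\ar v$ and $u+\zeta\ar v+\zeta$ has probability $\P(\Lr(0,0;0,1)\ge0)\in(0,1)$. Under $\bP_{\ell'}$ they coincide, by \eqref{eq:period}.

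Under $\bP_\ell$ they are asymptotically independent as $r\to0$. Indeed, by Lemma \ref{lem:conf} the corresponding paths have heights in $[-\delta,\delta]$ and $[\zeta-\delta,\zeta+\delta]$. For small $r$ these intervals are disjoint and lie in an interval shorter than $\ell$. Hence $\bP_\ell\ne\bP_{\ell'}$. \qed

\end{document}
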